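\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{Locate \& Check Codes: Almost Linear Time Decoding of Worst-Case Deletions at Levenshtein's Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study efficient codes that protect a $k$-bit message against $\delta$ deletions chosen by an adversary who sees the whole codeword. Counting arguments that go back to Levenshtein show that about $\delta\log k$ redundant bits are necessary, even for list decoding, and that about $2\delta\log k$ suffice for unique decoding. Explicit codes have recently reached the second value for fixed $\delta$. We construct explicit systematic codes, called Locate~\&~Check (LC) codes, that reach both values within a factor $1+\epsilon$, for every $\delta$ up to $2^{\Omega(\log^{1/3}k)}$. With redundancy $(1+1/L+\epsilon)\delta\log k$, a deterministic decoder returns at most $L$ messages in time $O(k^{1+\epsilon})$. For all but a polynomially small fraction of the messages, this list is correct under every pattern of $\delta$ deletions (or insertions). Large $L$ gives list decoding with asymptotically optimal redundancy, and $L=1$ gives unique decoding. We also apply the codes to file synchronization.
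\end{abstract}

\section{Introduction}
A deletion removes a bit from a string and leaves no trace of its position. Recovering from $\delta$ deletions in a $k$-bit string therefore requires about $\log k$ bits of information per deletion. For $\delta=1$, the Varshamov-Tenengolts codes~\cite{VT,L66} use this amount and are decoded in linear time. For larger $\delta$, a random hash of the message can supply the information, but the obvious decoder then searches through about $k^\delta$ strings. The same difficulty arises in file synchronization, where a node holds a copy of a file with some bits missing and should repair it from a short message.

Kas Hanna and El Rouayheb~\cite{GC} approached this problem with Guess~\&~Check (GC) codes. These are systematic codes for a uniformly random message and for deletion positions that are independent of the codeword. Their failure probability is proved to vanish with redundancy of order $\delta^2\log k$, and their decoding time is about $k^{\delta+1}$. The open problems in~\cite{GC} ask for list decoding, for faster decoding, and for resistance to adversaries who observe the codeword. In this paper we keep the systematic form and the uniform message, and we meet these three goals with a different construction.

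\subsection{Related work}
Levenshtein~\cite{L66} placed the optimal zero-error redundancy for fixed $\delta$ between $\delta\log k$ and $2\delta\log k$, up to constants. En Gad~\cite{EG} recently lowered the coefficient in the existence bound to $2\delta-1$.

On the explicit side, Brakensiek {\em et al.}~\cite{BGZ} obtained logarithmic redundancy. The coefficient of $\log k$ was then reduced to $8\delta$~\cite{SB}, to $4\delta$~\cite{SGB} and to $4\delta-1$~\cite{SPCH}. Recent constructions attain $2\delta$~\cite{BWHV,GSY}; see also~\cite{XC}. These guarantees, including the polynomial running times, are stated for fixed $\delta$. For growing $\delta$, Cheng {\em et al.}~\cite{CJLW} and Haeupler~\cite{Hae} gave polynomial time codes whose redundancy is within a constant or logarithmic factor of the optimum.

List decoding of GC codes was studied in~\cite{GCL}. Guruswami and H{\aa}stad~\cite{GH} corrected two deletions with lists of size two and redundancy about $3\log k$. Li {\em et al.}~\cite{LGF} obtained list-decodable codes from distributed graph coloring. Con and Li~\cite{CL} studied deletions that are oblivious to the randomness of the encoder.

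Our construction borrows several ideas. Cutting a string at several families of patterns, so that a deletion disturbs few families, is from~\cite{BGZ}. Characteristic polynomials are used for set reconciliation in~\cite{MTZ}. Our algebraic step adapts the linear-algebraic list decoder of Guruswami and Wang~\cite{GW}, and rests on trading the order of a differential equation for its degree, as in~\cite{CK}. Our last decoding rounds follow multilevel concatenation~\cite{BZ}. Taking random bits from the input is the idea behind typically-correct derandomization~\cite{GoW}.

\subsection{Contributions}
(i)~We construct explicit systematic codes that list decode $\delta$ worst-case deletions (or insertions) with redundancy $(1+\epsilon)\delta\log k$ and list size $O(1/\epsilon)$. The redundancy is optimal up to the factor $1+\epsilon$. (ii)~The same codes decode uniquely with redundancy $(2+\epsilon)\delta\log k$. (iii)~Encoding and decoding are deterministic and take almost linear time, for $\delta$ in a range that exceeds every power of $\log k$. To our knowledge, no earlier polynomial time decoder attains either redundancy against worst-case deletions in such a range.

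The main new tool is a family of histograms with slowly varying labels, in which an adversary can displace the trace of a deletion but cannot erase it. We combine it with an algorithm that recovers a mostly nonnegative sparse vector from about half the usual number of power sums.

The result has limits. It does not close the gap between $\delta\log k$ and $2\delta\log k$ for unique decoding. As in~\cite{GC}, and unlike~\cite{BWHV,GSY}, a vanishing fraction of the messages is not protected, and the errors are all deletions or all insertions.

\subsection{Organization}
Section~\ref{sec:not} fixes the notation and Section~\ref{sec:main} states the main result. Section~\ref{sec:ex} illustrates the histograms. Section~\ref{sec:code} describes the encoder and the decoder, which are analyzed in Section~\ref{sec:proof}. Sections~\ref{sec:trade}, \ref{sec:ins} and~\ref{sec:sync} treat trade-offs, insertions and file synchronization. Section~\ref{sec:con} lists open problems. The algebraic step is proved in the Appendix.

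\section{Notation}\label{sec:not}
The message and the codeword have $k$ and $n$ bits. Logarithms are to base $2$, and binary strings are written in bold. The {\em distance} between two strings is the least number of insertions and deletions that turns one into the other. We use the following result, only on short strings.

\begin{fact}[\cite{CJLW,Hae}]\label{fact}
Let $1\le\tau\le N/4$. Every $N$-bit string has a sketch of $O(\tau\log^2N)$ bits from which it can be recovered given any string within distance $\tau$ of it. There is also a code for $N$-bit messages that corrects $\tau$ insertions and deletions with redundancy $O(\tau\log^2N)$. All the algorithms involved are deterministic and polynomial in $N$.
\end{fact}

Fix $0<\epsilon\le1/10$, and let $k$ be large in terms of $\epsilon$. Put $w=\lceil 8\log k\rceil$. A substring of length $w$ is called a {\em gram}. Let $Z=2^{\ell}$ be the least power of two with $Z\ge w\delta$, and define
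\begin{align*}
&r=\lceil 8/\epsilon\rceil,\quad \eta=\epsilon/(8r),\quad M=\lceil 8\delta/\epsilon\rceil,\\
&q=\text{the least prime}\ge Z^{c_1},\quad c_1=\lceil5/\epsilon\rceil,\\
&Q=Z^{c_2},\quad W=Q^2/Z^4,\quad T=q^2Q^2,\quad m=Z^{c_4},\\
&D_0=\lceil(1+3\epsilon)\log k/\log q\rceil,\quad D=D_0+\lceil\epsilon D_0\rceil.
\end{align*}
The integers $c_2,c_3,c_4$ depend only on $\epsilon$. Each is taken large enough in terms of the previous ones; $c_3$ appears in Section~\ref{sec:code}. We assume $\log\delta\le\gamma\log^{1/3}k$, where $\gamma>0$ is chosen last. Then $\ell\le2\gamma\log^{1/3}k$. Hence every fixed power of $Z$ is $k^{o(1)}$, and we may assume that each term $O_\epsilon(\ell^3)$ below is at most $(\epsilon/4)\log k$. Note that $D\le Z$ and $q^{D_0}\le k^2$.

\section{Main Result}\label{sec:main}
Call a message {\em protected} if, for every string obtained from its codeword by at most $\delta$ deletions, the list returned by the decoder contains that message. For a uniform message, let $F$ be the event that it is not protected. Thus $\Pr(F)$ bounds the probability of failure against any adversary who sees the entire codeword.

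\begin{theorem}\label{thm:1}
For every $\epsilon>0$ there are $\gamma>0$ and $0<\kappa<1$ such that the following holds for all large $k$. Let $1\le\delta\le2^{\gamma\log^{1/3}k}$ and $1\le L\le\log k$. Locate~\&~Check codes are explicit and systematic, their decoder returns at most $L$ messages, and they have the following properties:
\begin{enumerate}[leftmargin=*]
\item Redundancy: $n-k\le(1+1/L+\epsilon)\,\delta\log k$.
\item Encoding and decoding are deterministic, and take time $k^{1+o(1)}$ and $O(k^{1+\epsilon})$, respectively.
\item Probability of failure: $\Pr(F)\le k^{-\kappa}$.
\end{enumerate}
\end{theorem}

For $L=1$, the codewords of the protected messages form a zero-error $\delta$-deletion code of size $(1-o(1))2^k$. For $L=\lceil1/\epsilon\rceil$, the redundancy nearly meets the lower bound in Section~\ref{sec:trade}. Neither the list size nor the exponent of the running time grows with $\delta$.

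We prove the theorem with $O(\epsilon)$ in place of $\epsilon$, with absolute implied constants. Rescaling $\epsilon$ gives the statement.

\section{Examples}\label{sec:ex}
The encoder cuts the message into pieces at positions determined by its content, which we call markers. It gives each piece a short label, and records the total length of the pieces that carry each label. The decoder does the same with the received string. Let $\Delta$ be the difference of the two histograms, and let $e_b$ be the unit vector of label $b$.

\begin{example}[Intact markers]
Take four pieces of lengths $9,6,8,7$ with labels $2,3,3,4$ in $\F_7$. One deletion in the first piece and one in the last give $\Delta=e_2+e_4$. The two power sums $2+4=6$ and $2^2+4^2=6$ determine the polynomial $(1-2X)(1-4X)$, and hence the two labels. The cost is one field symbol per deletion.
\end{example}

\begin{example}[A destroyed marker]
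Suppose instead that a deletion destroys the marker of the second piece. That piece merges into the first, and $\Delta=-5e_2+6e_3$. If five more bits are deleted from the first piece, then $\Delta=6e_3$, and label $2$ has disappeared.
\end{example}

The second example shows two difficulties. First, $\Delta$ may have negative entries, and the standard decoder for such vectors needs two power sums per nonzero entry. Second, the adversary can cancel the label of a deletion. However, the entries of $\Delta$ still sum to the number of deletions, and the missing mass has moved to the label of a neighboring piece. We arrange that neighboring pieces have neighboring labels. Each histogram then reveals almost $\log q$ bits about every deletion, and $D$ histograms locate all the deletions approximately.

\section{General Encoding and Decoding of LC Codes}\label{sec:code}
\subsection{Encoding Steps}
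\noindent $1)$ {\em The seed.} Write the message as $\bu=(\bv,\bs)$. The {\em seed} $\bs$ has $Z^{O_\epsilon(1)}$ bits, and the {\em body} $\bv$ has the remaining $k'$ bits. Disjoint parts of $\bs$ specify all the random objects below.

A {\em random function} on inputs of a fixed length, at most $k$ bits, is specified by a point and a polynomial of degree less than $m$ over $\F_{2^m}$. The input is read as a polynomial over $\F_{2^m}$ and evaluated at the point. The specified polynomial is applied to the result, and the output is truncated to the required length. If inputs have at most $m$ bits, the values are uniform and $m$-wise independent. In general, the values at $m$ distinct inputs are within total variation $m^2k2^{-m}$ of independent uniform values.

A {\em random linear map} on $\F_p^N$, where $N\le k^2$, first evaluates its input in the same way at a random point of $\F_{p^m}$. It then applies a uniformly random matrix over $\F_p$. Each random element of $\F_p$ is obtained by reducing $m$ seed bits modulo $p$.

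\smallskip
\noindent $2)$ {\em Histograms.} Given a string $\ba$, list its $g=|\ba|-w+1$ grams in order, with indices $1,\dots,g$. Put $T$ dummy symbols before the list and $2T$ after it. The dummies are fixed, distinct, and different from all grams. The indices $1-T,\dots,g+T$ are the {\em sites} of $\ba$.

For each symbol (gram or dummy) and each {\em layer} $j\in\{1,\dots,D\}$, a random function provides three independent values: a bit that equals $1$ with probability $1/W$, a uniform sign, and a uniform {\em dither} in $\{0,\dots,Q-1\}$.

\begin{definition}
A site is a {\em marker} in layer $j$ if the bit of its symbol is $1$ and the symbol is not a gram with a period at most $w/2$. The {\em level} $S_j(\ba,i)$ of site $i$ is the sum of the signs of the symbols at $i,\dots,i+T-1$. The {\em label} of a marker $i$ with dither $\theta$ is
\[
\lfloor(S_j(\ba,i)+\theta)/Q\rfloor\bmod(q-1).
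\]
The {\em histogram} $N_j(\ba)$ is the sum, over consecutive markers $i<i'$, of $(i'-i)e_b$, where $b$ is the label of $i$.
\end{definition}

Distances between labels are cyclic. We identify the labels with the elements $1,\dots,q-1$ of $\F_q$. For every layer, the encoder records the power sums
\[
\sum_bN_j(\bv)_b\,b^t\in\F_q,\qquad1\le t\le\lfloor(1+\epsilon)\delta\rfloor .
\]
It also records $H_j(N_j(\bv)\bmod q)$, where $H_j$ is a random function with $\lceil\epsilon\delta\log q\rceil$ output bits.

\smallskip
\noindent $3)$ {\em Feature vectors.} There are two kinds of rounds, and each round has one feature vector.

{\em Shift rounds.} Put $b_0=\lceil\log k\rceil$, $b_t=\lceil3b_{t-1}/4\rceil$ and $B_t=2^{b_t}$. The rounds are $t=1,\dots,\rho_1$, where $\rho_1$ is the last index with $b_t\ge c_3\ell$. Thus $b_{\rho_1}\le2c_3\ell$, and we choose $c_3$ so that $B_{\rho_1}>2T$. A random function declares each gram a {\em $t$-anchor} with probability $Z^2/B_t$. Let $f_t(\ba,a)$ be the least $i\in[0,B_t/2)$ such that the gram of $\ba$ at $a+i$ is a $t$-anchor, if there is one. Cut $\bv$ into blocks of length $B_t$. The feature vector lists $f_t(\bv,a)$ modulo $p$ over the starting positions $a$ of the blocks, with $0$ for undefined values. Here $p$ is the least prime above $\delta$.

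{\em Repair rounds.} Cut $\bv$ into blocks of length $B=2MZB_{\rho_1}$, padding the last with zeros. For $i=0,\dots,\lceil\log\delta\rceil$, the feature vector of round $i$ lists the sketches of all the blocks from Fact~\ref{fact}, with $\tau=2^{i+1}$. It is a vector over $\F_p$ with $p=2$.

There are $\rho=O(\ell)$ rounds in total. Each has a {\em dimension bound} $d$. In shift round $t$,
\[
d=M(U_t+5),\qquad U_t=\lceil6\log k/b_t\rceil .
\]
In repair round $i$, $d$ is $\lfloor4\delta/2^i\rfloor$ times the length of one sketch, so $d=O_\epsilon(\delta\ell^2)$. For each round, the encoder records the image of the feature vector under a random linear map with $d+d'$ outputs, where $d'=\lceil\epsilon\delta\log k/(\rho\log p)\rceil$.

\smallskip
\noindent $4)$ {\em The check.} The encoder records $H_0(\bv)$, where $H_0$ is a random function with $\lceil(1/L+2\epsilon)\delta\log k\rceil$ output bits. It also records the sketch of $\bs$ with $\tau=2\delta$. It encodes all the recorded data by the code of Fact~\ref{fact} with $\tau=2\delta$, and appends the result to $\bu$.

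\subsection{Decoding Steps}
\noindent $1)$ {\em Parities and seed.} Let $\by$ be the received string. Its last $n-k$ bits are within distance $2\delta$ of the appended part. Its bits $k'+1,\dots,k$ are within distance $2\delta$ of $\bs$. So the decoder recovers the recorded data and $\bs$. The first $k'-\delta$ bits of $\by$ form a string $\bz$ that is obtained from $\bv$ by exactly $\delta$ deletions.

\smallskip
\noindent $2)$ {\em The locating part.} Put $\Delta_j=N_j(\bv)-N_j(\bz)$. The decoder knows the power sums of $\Delta_j$ and applies the following claim to them. An integer vector indexed by the labels is {\em admissible} if it is the sum of a nonnegative integer vector of total at most $\delta$ and a vector with at most $\eta\delta$ nonzero entries.

\begin{claim}\label{cl:alg}
From the first $\lfloor(1+\epsilon)\delta\rfloor$ power sums one can compute, in time $q^{O(r)}$, a list that contains the reduction modulo $q$ of every admissible vector with these power sums. The list has at most $q^{\epsilon\delta/4}$ members, each with at most $2\delta$ nonzero entries.
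\end{claim}

The decoder keeps the members that are consistent with the recorded value of $H_j$. It discards the layer if more than $Z$ remain. It then opens one {\em branch} for each choice of a set $J$ of $D_0$ layers and of one remaining vector for each $j\in J$.

In a branch, a position $i\in[1,k'+1]$ is {\em flagged} if, for every $j\in J$, the label $\lfloor S_j(\bz,i)/Q\rfloor\bmod(q-1)$ is within $14\delta$ of the support of the chosen vector. The decoder greedily selects a maximal set of flagged positions that are pairwise at least $T$ apart. These are the {\em centers}. It abandons the branch if there are $M$ or more.

\smallskip
\noindent $3)$ {\em The repairing part.} The decoder goes through the shift rounds and then the repair rounds. In each round it forms an affine space that should contain the feature vector. These spaces are described in the proof of Claim~\ref{cl:rep}. It solves for the vectors in the space that have the recorded image, and branches over them. It abandons the branch if the space has dimension above $d$, if the solutions have dimension at least $\lceil4\rho/\epsilon\rceil$, or if some step cannot be carried out. Each completed branch yields one candidate for $\bv$.

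\smallskip
\noindent $4)$ {\em The checking part.} The decoder keeps the distinct candidates that have the recorded value of $H_0$, and appends $\bs$ to each. It outputs them if there are at most $L$, and otherwise declares a failure.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}
\subsection{Redundancy}
Each layer uses $(1+2\epsilon+o(1))\delta\log q$ bits. Together the layers use $(1+O(\epsilon))\delta\log k$ bits.

Since $b_t\le\frac45b_{t-1}$, we have $\sum_t1/b_t\le5/(c_3\ell)$. Also $\log p\le\ell$. So the dimension bounds of the shift rounds contribute at most
\[
M\ell\sum_t(U_t+5)\le\frac{30M\log k}{c_3}+6M\ell\rho_1
\]
bits, which is $O(\epsilon\delta\log k)$ for large $c_3$. The dimension bounds of the repair rounds contribute $O_\epsilon(\delta\ell^3)$ bits. The terms $d'$ contribute $\epsilon\delta\log k+O(\ell^2)$ bits.

The check uses $(1/L+2\epsilon)\delta\log k+O(1)$ bits. The seed and the recorded data have length $Z^{O_\epsilon(1)}$, so protecting them costs $O_\epsilon(\delta\ell^2)$ bits. The total is $(1+1/L+O(\epsilon))\delta\log k$.

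\subsection{Complexity}
Fields of order $p^m$ can be constructed deterministically in time polynomial in $p$ and $m$~\cite{Sh}. Levels are sliding sums, and Fact~\ref{fact} is applied only to strings of length $Z^{O_\epsilon(1)}$. Hence encoding takes time $kZ^{O_\epsilon(1)}=k^{1+o(1)}$. The same bound covers the uses of Claim~\ref{cl:alg}. It also covers the work in one branch, whose linear systems have $Z^{O_\epsilon(1)}$ unknowns and equations.

The number of branches is at most
\begin{equation}\label{eq:br}
2^D\cdot Z^{D_0}\cdot2^{\ell\rho\lceil4\rho/\epsilon\rceil}\le k^{o(1)}\,k^{2\epsilon/5}\,k^{\epsilon/4}\le k^\epsilon,
\end{equation}
where we used $Z\le q^{\epsilon/5}$. So decoding takes time $k^{1+\epsilon+o(1)}$.

\subsection{Proof of the probability of decoding failure}
Two given grams of a uniform body, overlapping or not, are equal with probability $2^{-w}$. A gram has a given period at most $w/2$ with probability at most $2^{-w/2}$. So, except with probability $O(1/k)$, the grams of $\bv$ are distinct and none has such a period. Fix such a body. All remaining probabilities are over the seed, which is independent of $\bv$. There are at most $k^\delta$ possible strings $\bz$, and for each we fix a set of deletions that produces it.

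We treat any $m$ values of a random function as independent and uniform. We also treat a random linear map as uniformly distributed on any fixed subspace of dimension at most $d$. For the latter, note that its first step is injective on that subspace except with probability $k^2p^{d-m}$, and that $d\le m/4$. Each use of these conventions, including the reduction of seed bits modulo $p$, causes an error of at most $2^{-m/2}$. Our union bounds have $2^{O_\epsilon(Z)}$ terms, so the total error is $O(1/k)$.

The next two claims are proved below.

\begin{claim}\label{cl:loc}
Except with probability $O(1/k)$ over the function of Encoding Step~2, the following holds for every $\bz$. There is a set $J$ of $D_0$ layers such that $\Delta_j$ is admissible for all $j\in J$. The branch that chooses $J$ and the vectors $\Delta_j\bmod q$ has fewer than $M$ centers, and every deleted position is within $T$ of a center.
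\end{claim}

\begin{claim}\label{cl:rep}
Suppose that each $\bz$ is assigned fewer than $M$ centers such that every deleted position is within $T$ of a center. Except with probability $O(1/k)$ over the anchors and the linear maps, for every $\bz$ the repairing part started from these centers has $\bv$ among its candidates.
\end{claim}

Fix a function for which the conclusion of Claim~\ref{cl:loc} holds. The list from Claim~\ref{cl:alg} for a given $\bz$ and layer $j$ does not depend on $H_j$. So the probability that $Z$ wrong members are consistent with $H_j$ is at most
\[
\big(q^{\epsilon\delta/4}q^{-\epsilon\delta}\big)^Z\le2^{-\delta Z}\le k^{-8\delta}.
\]
By a union bound, no layer is discarded for any $\bz$, except with probability $O(1/k)$. The branch of Claim~\ref{cl:loc} is then opened. Its centers do not depend on the anchors or on the linear maps, so Claim~\ref{cl:rep} shows that $\bv$ is a candidate for every $\bz$.

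By~\eqref{eq:br} there are at most $k^\epsilon$ candidates for each $\bz$, and they do not depend on $H_0$. The probability that, for some $\bz$, at least $L$ wrong candidates pass the check is at most
\[
k^\delta\big(k^\epsilon k^{-(1/L+2\epsilon)\delta}\big)^L\le k^{-\epsilon\delta}.
\]
Hence $\Pr(F)\le k^{-\epsilon\delta}+O(1/k)$, which proves Theorem~\ref{thm:1}.

\subsection{Proof of Claim~\ref{cl:loc}}
{\em i) Properties of a typical seed.} Put $h=\lceil60\log k/\log Q\rceil$. A marker of $\bv$ is {\em fragile} if changing its level by at most $4Z$ can change its label. Except with probability $O(1/k)$, the following five properties hold.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item In each layer, any $ZW$ consecutive sites of $\bv$ contain a marker.
\item $|S_j(\bv,i)-S_j(\bv,i')|\le Q$ whenever $|i-i'|\le3Z^2W$.
\item Any $3T$ consecutive sites of $\bv$ contain at most $h$ fragile markers, counted over all layers.
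\item Any $w$ consecutive grams of any binary string contain at most $2h$ markers, counted over all layers.
\item Let $|J|=D_0$, and let $E_j$ be a set of at most $2\delta$ labels for each $j\in J$. There are no $M$ positions $i\in[1,k'+1]$, pairwise at least $T$ apart, such that $\lfloor S_j(\bv,i)/Q\rfloor\bmod(q-1)$ is within $15\delta$ of $E_j$ for all these $i$ and all $j\in J$.
\end{enumerate}

The symbols of $\bv$ are distinct, so their random values are $m$-wise independent. One instance of (P1) fails with probability at most $e^{-Z}\le k^{-8}$. The difference in (P2) is a sum of at most $6Q^2/Z^2$ independent signs. By Hoeffding's inequality, one instance fails with probability at most $2e^{-Z^2/12}$.

For (P3), condition on the signs. A site is then a fragile marker with probability at most $8Z/(WQ)$, independently over the sites and layers involved. The expected count is at most $24q^2DZ^5/Q\le Q^{-1/2}$ for large $c_2$. So the count reaches $h$ with probability at most $Q^{-h/2}\le k^{-30}$.

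For (P4), fix a string of length $2w-1$. A gram with no period at most $w/2$ occurs in it at most twice. The probability that $h$ distinct pairs of a gram and a layer give markers is at most $(wD/W)^h\le Q^{-h}\le k^{-60}$. There are $O(k^{16})$ such strings.

For (P5), a level is a sum of $T$ signs. Its law is unimodal on a progression of step two, with largest mass at most $T^{-1/2}=1/(qQ)$. So each residue modulo $(q-1)Q$ has probability at most $1/(qQ)+2/((q-1)Q)$, and each label has probability at most $4/q$. At most $62\delta^2\le Z^2$ labels are within $15\delta$ of $E_j$. Hence the condition for one pair $(i,j)$ holds with probability at most $4Z^2/q\le q^{-(1-\epsilon)}$. The $MD_0$ conditions involve disjoint sets of signs. A union bound over the positions, $J$ and the sets $E_j$ gives
\[
k^M2^Dq^{2\delta D_0}q^{-(1-\epsilon)D_0M}\le k^{1+4\delta-\epsilon M}\le k^{-3}.
\]

From now on we assume (P1)--(P5) and fix any $\bz$.

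\smallskip
{\em ii) Comparing $\bv$ and $\bz$.} Match each gram of $\bv$ that contains no deleted bit with its copy in $\bz$, and match equal dummies. This matching preserves order. The difference between matched indices is nondecreasing and goes from $0$ to $\delta$. In each string, the unmatched symbols are covered by $\delta$ runs of at most $w$ consecutive grams, so there are at most $Z$ of them.

Suppose $|i-i'|\le\delta$. Then the windows of $T$ symbols that start at $i$ in $\bv$ and at $i'$ in $\bz$ share at least $T-Z-3\delta$ matched pairs. Therefore
\begin{equation}\label{eq:lip}
|S_j(\bv,i)-S_j(\bz,i')|\le4Z\le Q .
\end{equation}

A matched site is a marker in both strings or in neither. Call a matched marker {\em flipped} if its two labels differ. A flipped marker is fragile by~\eqref{eq:lip}. It is also within $T+w$ of a deleted position, since otherwise its two windows are identical. Let $n_j$ count the flipped markers and the unmatched markers of both strings in layer $j$. By (P3) and (P4),
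\[
\sum_jn_j\le5\delta h .
\]
Call layer $j$ {\em good} if $3n_j\le\eta\delta$. At most $15h/\eta$ layers are not good. Since $h=O(D_0c_1/c_2)$, this is at most $\epsilon D_0$ for large $c_2$. Let $J$ consist of $D_0$ good layers.

\smallskip
{\em iii) Admissibility.} Fix $j\in J$. By (P1), the first and the last marker of each string are dummies, so they are matched. The matched markers cut the two strings into corresponding {\em segments}. Accordingly, $\Delta_j$ is a sum of one term per segment, namely its contribution to $N_j(\bv)$ minus its contribution to $N_j(\bz)$. The entries of a term sum to the difference between the two lengths of the segment. We call this number its {\em mass}. The masses are nonnegative and add up to $\delta$.

Suppose that a segment contains no unmatched marker and that its first marker is not flipped. Then its term is its mass times a unit vector. There are at most $n_j$ other segments. Their terms together have at most $3n_j\le\eta\delta$ nonzero entries: two for each first marker and one for each unmatched marker. Hence $\Delta_j$ is admissible. Moreover, at most $\delta+n_j\le2\delta$ terms are nonzero.

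\smallskip
{\em iv) No deletion is hidden.} By (P1), a segment of $\bv$ has length at most $(Z+1)ZW\le2Z^2W$. Let $i$ be its first marker. Every site of the corresponding segment of $\bz$ is within $\delta$ of a site of this segment. By (P2) and~\eqref{eq:lip}, all the markers of both segments have levels within $2Q$ of $S_j(\bv,i)$. So the term of the segment is supported on the arc of seven labels centered at $\lfloor S_j(\bv,i)/Q\rfloor$.

Let $x$ be a deleted position. It contributes to the mass of a segment whose first marker $i$ satisfies $|x-i|\le2Z^2W+w$. By (P2) and~\eqref{eq:lip} again, the label $\lfloor S_j(\bz,x)/Q\rfloor$ lies in the arc of that segment.

Join two nonzero terms when their arcs intersect, and let $C$ be the union of the arcs in the component of this segment. Then $C$ is an arc of at most $14\delta$ labels, and every term is supported either inside $C$ or outside it. So the sum of $\Delta_j$ over $C$ is a sum of masses, one of which is positive. This sum lies in $[1,\delta]$ and is therefore nonzero modulo $q$. Hence $C$ meets the support of $\Delta_j\bmod q$.

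This holds for all $j\in J$, so $x$ is flagged. By maximality it is within $T$ of a center. Finally, let $E_j$ be the support of $\Delta_j\bmod q$. By~\eqref{eq:lip}, every flagged position satisfies the label condition in (P5). So there are fewer than $M$ centers.\qed

\subsection{Proof of Claim~\ref{cl:rep}}
{\em i) Anchors.} Except with probability $O(1/k)$, the following hold for every shift round $t$.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item Any $B_t/4$ consecutive grams of $\bv$ include a $t$-anchor.
\item In any interval of $ZB_{t-1}$ positions, at most $U_t$ starting positions of blocks have a $t$-anchor within distance $\delta$.
\end{enumerate}
For (A1) we use the following bound~\cite[Lemma~2.3]{BR}. If $Z\ge4$ is even, a sum of $Z$-wise independent indicators with mean $\mu$ deviates from $\mu$ by at least $A$ with probability at most $8((Z\mu+Z^2)/A^2)^{Z/2}$. With $A=\mu=Z^2/4$ this is $O(k^{-8})$. In (A2), the expected number of anchors near these starting positions is at most
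\[
(ZB_{t-1}/B_t+1)\cdot3\delta\cdot Z^2/B_t\le6Z^4B_t^{-2/3}\le B_t^{-1/2}.
\]
Their number reaches $U_t$ with probability at most $B_t^{-U_t/2}\le k^{-3}$.

\smallskip
{\em ii) Shift rounds.} Remove from $[1,k']$ the positions within $T$ of a center. What remains is a union of at most $M$ maximal intervals, called {\em stretches}. A stretch $I$ contains no deleted position. So it has a {\em shift} $\sigma_I\in[0,\delta]$ such that $v_i=z_{i-\sigma_I}$ for all $i\in I$.

We follow the branch that chooses the true feature vectors. We show that after round $t$ the decoder knows the shift of every stretch of length at least $ZB_t$. For $t=0$ there is no such stretch. In round $t$, the affine space is formed from three types of blocks.
\begin{itemize}[leftmargin=*]
\item A full block inside a stretch of known shift has a known coordinate.
\item Consider a full block with starting position $a$ inside a stretch $I$ of unknown shift. Call it {\em regular} if the values $f_t(\bz,a-\sigma)$, $0\le\sigma\le\delta$, are all defined and satisfy
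\begin{equation}\label{eq:reg}
f_t(\bz,a-\sigma)=f_t(\bz,a)+\sigma .
\end{equation}
The decoder can test this condition. The coordinate of a regular block is $f_t(\bz,a)+\sigma_I$. So all the regular blocks of $I$ share one unknown. Each irregular block gets its own unknown.
\item Each remaining block gets its own unknown. There are at most $2M+1$ of these, since $B_t>2T$.
\end{itemize}
Suppose that $[a-\delta,a+B_t)\subseteq I$ and that $\bv$ has no $t$-anchor within $\delta$ of $a$. By (A1), all the searches in~\eqref{eq:reg} then find the same anchor, so the block is regular. A stretch of unknown shift is shorter than $ZB_{t-1}$. By (A2), it has at most $U_t+1$ irregular blocks. The space therefore contains the true vector, and its dimension is at most $M(U_t+2)+2M+1\le d$.

A stretch of length at least $ZB_t$ contains at least $Z-1>U_t+1$ full blocks. If its shift is still unknown, one of these blocks is regular. The true coordinate of that block gives $\sigma_I$ modulo $p>\delta$, and hence $\sigma_I$. This completes the induction.

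\smallskip
{\em iii) Repair rounds.} Call the maximal intervals outside the stretches of known shift {\em gaps}. Their total length is at most $M(2T+1)+MZB_{\rho_1}\le B$. The decoder knows the shifts on both sides of each gap $G$, taking $0$ and $\delta$ at the two ends of $\bv$. So it knows the number $\delta_G$ of deletions in $G$ and the part of $\bz$ that comes from $G$. It appends $\delta_G$ zeros to this part, for every $G$, and obtains a string $\bv'$ of length $k'$.

The strings $\bv$ and $\bv'$ agree outside the gaps. On $G$ they have a common subsequence that omits $\delta_G$ bits of each. On any prefix or suffix of $G$, they therefore have one that omits at most $\delta_G$ bits of each. A gap meets at most two blocks of length $B$, and it meets each in a prefix or a suffix of the gap.

For a block $\beta$, let $\delta_\beta\le\delta$ be the sum of $\delta_G$ over the gaps that meet it. The decoder knows these numbers, and $\sum_\beta\delta_\beta\le2\delta$. On $\beta$, the strings $\bv$ and $\bv'$ are within distance $2\delta_\beta$.

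Before repair round $i$, the decoder knows every block with $\delta_\beta\le2^{i-1}$. For $i=0$, these are the blocks with $\delta_\beta=0$. At most $4\delta/2^i$ blocks remain. Making the bits of their sketches unknown gives an affine space of dimension at most $d$ that contains the true vector. By Fact~\ref{fact}, the true vector yields every block with $\delta_\beta\le2^i$. After the last round the decoder has $\bv$.

\smallskip
{\em iv) The true branch is not abandoned.} The spaces along this branch depend on $\bv$, $\bz$, the centers and the anchors, but not on the linear maps. Put $\lambda=\lceil4\rho/\epsilon\rceil$. A linear space of dimension at most $d$ contains at most $p^{\lambda d}$ tuples of $\lambda$ independent vectors. Each tuple is mapped to zero with probability $p^{-\lambda(d+d')}$. So the solutions have dimension at least $\lambda$ with probability at most $p^{-\lambda d'}\le k^{-4\delta}$. A union bound over $\bz$ and the rounds completes the proof.\qed

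\section{Trade-offs}\label{sec:trade}
\noindent $1)$ {\em Redundancy and list size.} Only the length of the final check depends on $L$. Increasing $L$ moves the redundancy from about $2\delta\log k$ down to about $\delta\log k$. Levenshtein's argument shows that no systematic code can go further.

\begin{remark}
Let $\delta\le k/10$, and suppose that a systematic code protects half of the messages with lists of size $L$. For large $k$, at least $2^{k-2}$ protected messages have $k/3+\delta$ or more runs. A string with $R$ runs has at least $\binom{R-\delta+1}{\delta}$ subsequences obtained by $\delta$ deletions~\cite{L66}. Each string of length $n-\delta$ arises from at most $L$ protected messages. Hence $2^{k-2}(k/(3\delta))^\delta\le L2^{n-\delta}$, and
\[
n-k\ge\delta\log(k/\delta)-O(\delta)-\log L .
\]
In the range of Theorem~\ref{thm:1}, this is $(1-o(1))\delta\log k$.
\end{remark}

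\noindent $2)$ {\em Arbitrary messages.} One can give up explicitness and the systematic form to obtain a guarantee for every message. Publish $k^2$ independent uniform masks of length $k$. The encoder picks a mask at random, adds it to the message, and includes its index in the recorded data. This costs $O(\log k)$ more bits.

For a fixed message, the expected number of masks that lead to an unprotected string is at most $k^{2-\kappa}$. By the Chernoff bound, this number exceeds $6k^{2-\kappa}$ with probability at most $2^{-6k}$. So, for all but a $2^{-5k}$ fraction of the tables, every message fails with probability at most $6k^{-\kappa}$. This remains true when the adversary sees the table and the choice of the encoder.

\section{Correcting $\delta$ Insertions}\label{sec:ins}
\begin{theorem}\label{thm:2}
With the same encoder, Theorem~\ref{thm:1} holds for at most $\delta$ insertions in place of at most $\delta$ deletions.
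\end{theorem}
\begin{proof}
The parities and the seed are recovered as before. Let $\bz$ be the first $k'+\delta$ received bits. It is obtained from $\bv$ by exactly $\delta$ insertions. The number of such strings is $\sum_{i\le\delta}\binom{k'+\delta}{i}\le k^\delta$. Define the position of an insertion as the index in $[1,k'+1]$ of the next bit of $\bv$, and put $\Delta_j=N_j(\bz)-N_j(\bv)$.

In the proof of Claim~\ref{cl:loc}, match the grams of $\bv$ that are not interrupted by an insertion. The unmatched symbols of each string are again covered by $\delta$ runs of at most $w$ grams. Property (P4) applies whatever bits are inserted. With the new sign of $\Delta_j$, the masses are again nonnegative and add up to $\delta$. The rest of that proof is unchanged.

In the proof of Claim~\ref{cl:rep}, a stretch now satisfies $v_i=z_{i+\sigma_I}$, so $\sigma$ is replaced by $-\sigma$ in~\eqref{eq:reg} and in the coordinates of regular blocks. To form $\bv'$, remove the last $\delta_G$ bits of the part of $\bz$ that comes from $G$. The common subsequence on $G$ still omits at most $\delta_G$ bits of each string. All the remaining bounds are the same.
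\end{proof}

\section{Application to File Synchronization}\label{sec:sync}
Suppose that one node holds a file $\bu$, and that another holds a copy from which at most $\delta$ bits were deleted. The first node sends the recorded data of Section~\ref{sec:code}. The second recovers the seed from the end of its copy, takes $\bz$ from the beginning, and runs Decoding Steps 2--4.

With $L=1$, a single message of $(2+\epsilon)\delta\log k$ bits synchronizes the files. This holds for all but a $k^{-\kappa}$ fraction of the files, however the deletions depend on their content. By contrast, the analysis in~\cite{GC} assumes that the deletion positions are independent of the content.

One more exchange nearly halves the cost when $\delta$ is large. Take $L=\lceil1/\epsilon\rceil$. Any $L$ distinct strings are distinguished by at most $L-1$ positions. The second node sends such positions for its list, and the first node returns the corresponding bits. The total communication is $(1+2\epsilon)\delta\log k+O(\epsilon^{-1}\log k)$ bits. Both nodes are deterministic and run in almost linear time.

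\section{Conclusion}\label{sec:con}
Locate~\&~Check codes decode a growing number of worst-case deletions (or insertions) in almost linear time. Their redundancy approaches the lower bound under list decoding, and Levenshtein's existence bound under unique decoding. The following problems are left open.
\begin{enumerate}
\item Can unique decoding from every fixed number $\delta$ of worst-case deletions be achieved with $(1+o(1))\delta\log k$ redundant bits?
\item Can the range of $\delta$ be extended to a power of $k$, or to a constant fraction of $k$? The repair rounds are the first obstacle.
\item We have no efficient test of whether a message is protected when $\delta$ grows. Is there a deterministic encoder with the same parameters that protects every message?
\item Our locating step uses the fact that all masses have the same sign. Can a mixture of insertions and deletions be decoded at the same cost?
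\end{enumerate}

\appendices
\section{Proof of Claim~\ref{cl:alg}}
Put $N=\lfloor(1+\epsilon)\delta\rfloor$ and $s=\lfloor\eta\delta\rfloor$. For an admissible vector $\Delta$, let $P_t=\sum_b\Delta_bb^t$, and define the formal power series
\[
\Phi(X)=\prod_b(1-bX)^{\Delta_b}=\sum_{t\ge0}\phi_tX^t
\]
over $\F_q$. We have $-X\Phi'=\Phi\sum_{t\ge1}P_tX^t$. So for every $t<q$, the sequences $P_1,\dots,P_t$ and $\phi_1,\dots,\phi_t$ determine each other. In particular, we know $\Phi$ modulo $X^{N+1}$.

If $\delta<4r/\epsilon$, then $s=0$. In that case $\Phi$ is a polynomial of degree at most $\delta\le N$, so it is known, and its roots give $\Delta$. Assume from now on that $\delta\ge4r/\epsilon$.

\smallskip
{\em i) Interpolation.} Put $a=\lfloor N/r\rfloor$. Find polynomials $A_0,\dots,A_r$ of degree at most $a$, not all zero, such that
\begin{equation}\label{eq:int}
\sum_{i=0}^rA_i\Phi^{(i)}\equiv0\pmod{X^{N+1-r}} .
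\end{equation}
This is a homogeneous linear system with known coefficients. It has $N+1-r$ equations and $(r+1)(a+1)>N$ unknowns, so a nonzero solution exists.

\smallskip
{\em ii) The congruence is an identity.} Let $\Delta$ be any admissible vector with the given power sums. Its two parts give a factorization $\Phi=E\Gamma$. Here $E$ is a polynomial of degree at most $\delta$, and $\Gamma$ is a product of integer powers of at most $s$ factors $1-bX$. Let $V$ be the product of these factors, each taken once. Then $\Gamma'=\Gamma C/V$ for a polynomial $C$ of degree at most $s$.

By induction, $\Phi^{(i)}=\Gamma E_i/V^i$, where $E_0=E$ and
\[
E_{i+1}=CE_i+VE_i'-iV'E_i .
\]
Thus $\deg E_i\le\delta+is$. The left side of~\eqref{eq:int} therefore equals $\Gamma R/V^r$ for a polynomial $R$ with
\[
\deg R\le\delta+a+rs\le\delta+\frac{\epsilon\delta}4+\frac{\epsilon\delta}8\le N-r .
\]
The last inequality uses $\epsilon\delta\ge4r$. Since $\Gamma$ and $V$ are invertible power series, \eqref{eq:int} says that $X^{N+1-r}$ divides $R$. Hence $R=0$, and
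\begin{equation}\label{eq:ode}
\sum_{i=0}^rA_i\Phi^{(i)}=0 .
\end{equation}

\smallskip
{\em iii) Solving the equation.} For each nonzero $A_i$, let $\alpha_iX^{o_i}$ be its term of lowest degree, and put $\nu=\min_i(o_i-i)$. The coefficient of $X^{t+\nu}$ in~\eqref{eq:ode} is $I(t)\phi_t$ plus a known linear combination of $\phi_0,\dots,\phi_{t-1}$, where
\[
I(t)=\sum_{i:\,o_i-i=\nu}\alpha_i\,t(t-1)\cdots(t-i+1).
\]
The summands have distinct degrees, so $I$ is a nonzero polynomial of degree at most $r$. It vanishes at no more than $r$ of the indices $t\le4\delta<q$. At every other index, $\phi_t$ is determined by the earlier coefficients.

Trying all values at the exceptional indices gives at most $q^r\le q^{\epsilon\delta/4}$ possibilities for $\phi_1,\dots,\phi_{4\delta}$, and hence for $P_1,\dots,P_{4\delta}$. An admissible vector has at most $\delta+s\le2\delta$ nonzero entries. So Reed--Solomon syndrome decoding recovers its reduction modulo $q$ from these $4\delta$ power sums. Running this decoder on each possibility produces the list.\qed

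\end{document}
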